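\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\boldc}{\mathbf{c}}
\newcommand{\boldd}{\mathbf{d}}
\newcommand{\bolde}{\mathbf{e}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldv}{\mathbf{v}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldz}{\mathbf{z}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal $k$-Deletion Correcting Codes from a Single Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sima and Bruck proved that, for constant~$k$, an $n$-bit message can be protected from $k$ deletions by $8k\log n+o(\log n)$ redundant bits, with encoding time $O(n^{2k+1})$ and decoding time $O(n^{k+1})$. We give a short and elementary proof of their theorem, including both time bounds. The message is read as an integer and is protected by its residue modulo a product of $2k$ greedily chosen primes. The resulting code is systematic, and its encoder needs only $O(n^{k+2})$ time.
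\end{abstract}

\section{Introduction}
A code $\mathcal{C}\subseteq\{0,1\}^N$ corrects $k$ deletions if every sequence of length $N-k$ is a subsequence of at most one codeword. Levenshtein~\cite{levenshtein} showed that for constant $k$ the least possible redundancy $N-\log|\mathcal{C}|$ has order $k\log N$, and that the Varshamov-Tenengolts (VT) checksum $\sum_i ic_i \bmod (N+1)$ settles the case $k=1$. Efficient codes for larger $k$ came much later. Brakensiek, Guruswami, and Zbarsky~\cite{bgz} obtained redundancy $O(k^2\log k\log N)$. The optimal order was then reached by Cheng, Jin, Li, and Wu~\cite{cjlw} and, independently, by Sima and Bruck~\cite{simabruck}, whose code for $n$-bit messages has redundancy $8k\log n+o(\log n)$, encoding time $O(n^{2k+1})$, and decoding time $O(n^{k+1})$.

The proof in~\cite{simabruck} combines synchronization patterns, higher order VT checksums, a constrained encoder, a Reed-Solomon code, and a bound on the divisor function. Syndrome compression~\cite{compression,systematic} lowers the constant from $8k$ to $4k$, but it starts from another low redundancy deletion code. The simplest approach known to us is that of Li, Gabrys, and Farnoud~\cite{lgf}, based on Linial's coloring algorithm~\cite{linial}. One round of it views the message as a polynomial and searches for a point at which this polynomial differs from those of all confusable messages (see also~\cite{xiechen}). This already gives a short proof that redundancy $(4k+2)\log n+O(\log\log n)$ is achievable in polynomial time. It does not give the encoding time of~\cite{simabruck}, since the search may test order $n^{2k+1}$ points against order $n^{2k}$ messages.

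We prove the whole theorem of~\cite{simabruck} with no starting code, no finite field, and no enumeration of confusable messages by the encoder. The only number theoretic estimate we import is the size of the $Q$-th prime.
\begin{theorem}\label{theorem:main}
Fix $k\ge1$. For every $n>k$ there are a length $N=n+8k\log n+O(\log\log n)$, a systematic encoder $\mathcal{E}:\{0,1\}^n\to\{0,1\}^N$ running in $O(n^{k+2})$ time, and a decoder $\mathcal{D}:\{0,1\}^{N-k}\to\{0,1\}^n$ running in $O(n^{k+1})$ time, such that $\mathcal{D}(\boldd)=\boldc$ whenever $\boldd$ is a length $N-k$ subsequence of $\mathcal{E}(\boldc)$.
\end{theorem}
Since $k+2\le 2k+1$, this contains Theorem~1 of~\cite{simabruck}. Logarithms are to base~$2$, and implied constants may depend on~$k$. The algorithms are deterministic, and an operation on $O(\log n)$-bit integers has unit cost. Section~\ref{section:conclusion} shows that the time bounds of~\cite{simabruck} also hold when bit operations are counted.

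Recent polynomial time constructions~\cite{seed,gsy,xiechen} reach redundancy $2k\log n+o(\log n)$ by adding further encoding machinery to a hash. For example, the encoder and decoder of~\cite{xiechen} take $\widetilde O(n^{6k+2})$ and $\widetilde O(n^{7k+2})$ time. We do not compete with these works in redundancy.

Our proof has two ingredients: (i) \textit{confusable messages differ by a difference of two entries of a list of size $O(n^k)$}, and (ii) \textit{a modulus that separates the entries of this list can be built one prime at a time}. The list comes from one identity. For a binary sequence $\boldu$ of length $|\boldu|$, let $\val{\boldu}=\sum_i u_i2^{|\boldu|-i}$ be the integer it represents, where the empty sequence represents~$0$. Inserting a bit $b$ between $\boldu$ and $\boldv$ changes this integer by
\begin{align}\label{equation:insertion}
\val{\boldu,b,\boldv}-\val{\boldu,\boldv}
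=\val{\boldu}2^{|\boldv|+1}+b2^{|\boldv|}-\val{\boldu}2^{|\boldv|}
=(\val{\boldu}+b)\,2^{|\boldv|}.
\end{align}
The change depends on $\boldv$ only through its length. So if a message is edited from right to left, every change is one of $O(n)$ numbers that can be listed in advance, up to sign.

Hashing a string by a residue is the fingerprint of Karp and Rabin~\cite{karprabin}, and separating a set of integers by a prime modulus goes back to Fredman, Koml\'os, and Szemer\'edi~\cite{fks}. Sending a message dependent modulus along with a residue is taken from~\cite{simabruck,compression}, and the way we protect this hash follows~\cite{bgz,simabruck}. Greedy reduction of a collision count is standard in deterministic perfect hashing~\cite{alonnaor}, and comparing two sums of $k$ terms is the meet in the middle method~\cite{horowitzsahni}. Our contribution is to notice that~\eqref{equation:insertion} lets these tools act on the message itself. We have not seen this used for deletion codes.

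Section~\ref{section:outline} states three lemmas, which are proved in Sections~\ref{section:differences}, \ref{section:modulus}, and~\ref{section:hash}. Theorem~\ref{theorem:main} is deduced in Section~\ref{section:encoding}, and Section~\ref{section:conclusion} closes with two variants.

\section{Outline and Preliminaries}\label{section:outline}
Let $n>k$ and $\boldc\in\{0,1\}^n$. Write $B_k(\boldc)$ for the set of length $n$ sequences that have a length $n-k$ subsequence in common with~$\boldc$. Let $G(\boldc)$ be the list of the integers
\begin{align*}
(\val{c_1,\ldots,c_i}+b)\,2^j,\qquad 0\le i\le n,\quad j\ge0,\quad |i+j-n|\le k,\quad b\in\{0,1\},
\end{align*}
and let $S(\boldc)$ be the list of the sums of all $k$-tuples of entries of $G(\boldc)$. Repeated values are kept in both lists. Put
\begin{align*}
g\triangleq 2(n+1)(2k+1),\qquad Q\triangleq (n+2k)g,\qquad P\triangleq 2Q\lceil\log Q\rceil .
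\end{align*}
Then $G(\boldc)$ has at most $g$ entries, all in $[0,2^{n+k}]$. Hence $S(\boldc)$ has at most $g^k$ entries, all in $[0,2^{n+2k})$. Note that $g=\Theta(n)$, $Q=\Theta(n^2)$, and $P=\Theta(n^2\log n)$.

The first lemma says that $S(\boldc)$ accounts for every sequence confusable with~$\boldc$.
\begin{lemma}\label{lemma:differences}
If $\boldc'\in B_k(\boldc)$, then $\val{\boldc'}-\val{\boldc}=s-s'$ for some entries $s,s'$ of $S(\boldc)$.
\end{lemma}
The second finds a small modulus that keeps different values in $S(\boldc)$ apart.
\begin{lemma}\label{lemma:modulus}
A positive integer $m(\boldc)<P^{2k}$ can be computed in $O(n^{k+2})$ time such that any two entries of $S(\boldc)$ that are congruent modulo $m(\boldc)$ are equal.
\end{lemma}
Our hash is the pair
\begin{align*}
H_n(\boldc)\triangleq\big(m(\boldc),\ \val{\boldc}\bmod m(\boldc)\big),
\end{align*}
with each number written in $2k\lceil\log P\rceil$ bits. Its length is
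\begin{align*}
L(n)\triangleq 4k\lceil\log P\rceil=8k\log n+O(\log\log n),
\end{align*}
and $L(n)>k$. The first two lemmas will imply that it corrects $k$ deletions.
\begin{lemma}\label{lemma:hash}
The hash $H_n(\boldc)$ can be computed in $O(n^{k+2})$ time. From $H_n(\boldc)$ and any length $n-k$ subsequence of $\boldc$, the sequence $\boldc$ can be recovered in $O(n^{k+1})$ time.
\end{lemma}
We use one existing result: for $Q\ge6$, the $Q$-th prime is less than $Q(\ln Q+\ln\ln Q)$~\cite{rosser}. In particular, the first $Q$ primes are less than~$P$. Chebyshev's elementary estimate would serve equally well, with a larger constant in~$P$.

\section{Differences of confusable sequences}\label{section:differences}
We prove Lemma~\ref{lemma:differences}. Aligning $\boldc$ and $\boldc'$ along a common subsequence of length $n-k$, write
\begin{align*}
\boldc=(\boldz_0,\bolde_1,\boldz_1,\ldots,\bolde_{2k},\boldz_{2k}),\qquad
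\boldc'=(\boldz_0,\bolde'_1,\boldz_1,\ldots,\bolde'_{2k},\boldz_{2k}).
\end{align*}
Here the $\boldz_t$ are possibly empty pieces of the common subsequence, and for each $t$ one of $\bolde_t,\bolde'_t$ is a single bit while the other is empty. Turn $\boldc$ into $\boldc'$ by replacing $\bolde_t$ with $\bolde'_t$ in the order $t=2k,\ldots,1$. Exactly $k$ of these steps are insertions and $k$ are deletions, so all sequences along the way have length between $n-k$ and $n+k$.

Each step passes between two sequences $(\boldu,\boldv)$ and $(\boldu,b,\boldv)$, in one direction or the other. The part $\boldu$ has not yet been edited, so it is a prefix of~$\boldc$. Also $\big||\boldu|+|\boldv|-n\big|\le k$. By~\eqref{equation:insertion}, an insertion therefore adds an entry of $G(\boldc)$ to the integer represented, and a deletion subtracts one. Let $s$ be the sum of the $k$ entries added and $s'$ the sum of the $k$ entries subtracted. Both are entries of $S(\boldc)$, and $\val{\boldc'}-\val{\boldc}=s-s'$.\hfill$\square$

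\section{Choosing the modulus}\label{section:modulus}
We prove Lemma~\ref{lemma:modulus}. Call an unordered pair of positions in $S(\boldc)$ \emph{bad} for $m$ if their entries are different but congruent modulo~$m$. Let $\beta(m)$ be the number of such pairs, so that $\beta(1)<g^{2k}$.

Let $p$ range over the first $Q$ primes. A pair that is bad for $mp$ is also bad for $m$, and $p$ divides the difference of its entries. This difference is nonzero and less than $2^{n+2k}$ in absolute value, so it has fewer than $n+2k$ prime divisors. Hence
\begin{align*}
\min_p\beta(mp)\le\frac1Q\sum_p\beta(mp)\le\frac{n+2k}{Q}\,\beta(m)=\frac{\beta(m)}{g}.
\end{align*}
Start with $m=1$ and repeat the following step $2k$ times: replace $m$ by $mp$, where $p$ is the smallest of these primes that minimizes $\beta(mp)$. The final modulus $m(\boldc)$ satisfies $m(\boldc)<P^{2k}$ and $\beta(m(\boldc))\le\beta(1)/g^{2k}<1$. So it has no bad pairs.

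It remains to bound the time. Sieving the primes below $P$ takes $O(n^3)$ time. The procedure then examines $2kQ=O(n^2)$ moduli $M=mp$, each of $O(\log n)$ bits. For each $M$, do the following.
\begin{enumerate}
\item Compute modulo $M$ the powers $2^0,\ldots,2^{n+k}$ and the prefixes $\val{c_1,\ldots,c_i}=2\val{c_1,\ldots,c_{i-1}}+c_i$. These give the residues of $G(\boldc)$ in $O(n)$ time, and then those of $S(\boldc)$ in $O(n^k)$ time.
\item Radix sort the residues of $S(\boldc)$ in base $n$, and add up $\binom{a}{2}$ over the sizes $a$ of the groups of equal residues. This takes $O(n^k)$ time.
\end{enumerate}
The count in Step~2 is $\beta(M)$ plus the number of pairs of equal entries of $S(\boldc)$. The second term does not depend on $M$, so minimizing the count minimizes $\beta(M)$. The total time is $O(n^{k+2})$.\hfill$\square$

\section{Hash for arbitrary sequences}\label{section:hash}
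We prove Lemma~\ref{lemma:hash}. The hash is computed by Lemma~\ref{lemma:modulus} and one application of Horner's rule. Given $H_n(\boldc)$ and a length $n-k$ subsequence $\boldd$ of $\boldc$, try all $\binom nk2^k$ ways of inserting $k$ bits into~$\boldd$, and output the first result $\boldc'$ with
\begin{align*}
\val{\boldc'}\equiv\val{\boldc}\pmod{m(\boldc)}.
\end{align*}
Each test takes $O(n)$ time by Horner's rule, which gives $O(n^{k+1})$ in total. Some candidate passes, because $\boldc$ is a candidate. If $\boldc'$ passes, then $\boldc'\in B_k(\boldc)$, so Lemma~\ref{lemma:differences} gives entries $s,s'$ of $S(\boldc)$ with $s-s'=\val{\boldc'}-\val{\boldc}\equiv0\pmod{m(\boldc)}$. Lemma~\ref{lemma:modulus} forces $s=s'$. Thus $\boldc'$ and $\boldc$ have the same length and represent the same integer, and so $\boldc'=\boldc$.\hfill$\square$

\section{Encoding}\label{section:encoding}
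We now prove Theorem~\ref{theorem:main}. Let $N_1=L(n)$. Since $N_1>k$, Lemma~\ref{lemma:hash} also applies to sequences of length~$N_1$. Define
\begin{align*}
\mathcal{E}(\boldc)=\big(\boldc,\ R',\ Rep_{k+1}(R'')\big),\qquad R'=H_n(\boldc),\qquad R''=H_{N_1}(R'),
\end{align*}
where $Rep_{k+1}$ replaces each bit by $k+1$ copies of it. The length is
\begin{align*}
N=n+N_1+(k+1)L(N_1)=n+8k\log n+O(\log\log n).
\end{align*}

Let $\boldd$ be a length $N-k$ subsequence of $\boldx=\mathcal{E}(\boldc)$. The bit $d_i$ comes from a position of $\boldx$ between $i$ and $i+k$. So for every segment $(x_{a+1},\ldots,x_{a+\ell})$ of length $\ell>k$, the \emph{window} $(d_{a+1},\ldots,d_{a+\ell-k})$ is a length $\ell-k$ subsequence of that segment. The segment boundaries below depend only on $n$ and $k$, and the decoder works as follows.
\begin{enumerate}
\item The window of each block of $k+1$ repeated bits is one copy of that bit. Read off $R''$.
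\item Recover $R'$ from its window and $R''$ by Lemma~\ref{lemma:hash}.
\item Recover $\boldc$ from its window and $R'$ by Lemma~\ref{lemma:hash}.
\end{enumerate}
On an input for which some step fails, the decoder outputs the zero sequence. Since $N_1=O(\log n)$, the work at length $N_1$ is polylogarithmic in~$n$. Hence encoding takes $O(n^{k+2})$ time and decoding takes $O(n^{k+1})$ time.\hfill$\square$

\section{Conclusion and Future Work}\label{section:conclusion}
One residue, modulo a product of greedily chosen primes, is enough to prove the theorem of Sima and Bruck. We record two variants, neither of which is needed for Theorem~\ref{theorem:main}.

\textit{Fewer primes.} For $1\le r\le 2k$, take $Q=(n+2k)\lceil g^{2k/r}\rceil$ and make $r$ greedy steps. Each step divides $\beta$ by at least $g^{2k/r}$, so again no bad pair remains, and now $m(\boldc)<P^r$. The same proof gives redundancy $(4k+2r)\log n+O(\log\log n)$ and encoding time $O(n^{k+1+2k/r})$. With $r=2$, the redundancy drops to $(4k+4)\log n+O(\log\log n)$ within the time bounds of~\cite{simabruck}.

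\textit{Bit operations.} Counting bit operations multiplies our time bounds by a polylogarithmic factor. For $k\ge2$ the encoder stays within $O(n^{2k+1})$. For the decoder, suppose that a candidate $\boldc'$ is formed by inserting bits $b_1,\ldots,b_k$ after positions $0\le i_1\le\cdots\le i_k\le n-k$ of~$\boldd$. Applying~\eqref{equation:insertion} from right to left gives
\begin{align*}
\val{\boldc'}=\val{\boldd}+\sum_{t=1}^k\big(\val{d_1,\ldots,d_{i_t}}+b_t\big)\,2^{n-i_t-t}.
\end{align*}
Once the prefixes of $\boldd$ and the powers of two are tabulated modulo $m(\boldc)$, each test takes $O(1)$ word operations. Decoding then takes $O(n^k)$ word operations, and hence $O(n^{k+1})$ bit operations. For $k=1$, use the VT checksum~\cite{levenshtein} in place of $H_n$ to stay within $O(n^3)$ and $O(n^2)$ bit operations.

It would be interesting to know whether a modulus of $O(k\log n)$ bits that separates $S(\boldc)$ can be found deterministically in time $n^{O(1)}$, with an exponent independent of~$k$.

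\end{document}
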